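\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Busse's Cascade of Wavenumbers\\ in Howard's Heat Transport Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimizers of Howard's variational bound on convective heat transport.
In 1969 Busse predicted, by a formal boundary layer analysis, that at Rayleigh number $\Ra$ they form a geometric cascade of horizontal wavenumbers reaching from order $1$ to order $\Ra^{1/2}$.
We prove that every optimizer is such a cascade: consecutive wavenumbers have bounded ratio, the band around wavenumber $K$ carries dissipation of order $K$, and there are at least $c\log\Ra$ wavenumbers.
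We also prove Busse's law $\Ra^{(1-4^{-N})/2}$ for the best transport with $N$ wavenumbers, with constants independent of $N$.
Thus order $\log\log\Ra$ wavenumbers already give the optimal scaling, while exact optimality needs exponentially more.
\end{abstract}

\section{Introduction}

Consider a fluid layer $0<z<1$, periodic in both horizontal directions with period $\Gamma\ge1$.
A bar denotes the horizontal average and $\avg{\cdot}$ the volume average.
A pair of $H^1$ fields $(\mathbf u,\theta)$ is \emph{admissible} if both vanish at $z=0,1$, $\nabla\cdot\mathbf u=0$, $\bar\theta=0$, and $\avg{w\theta}\ne0$, where $w$ is the vertical component of $\mathbf u$.
Howard's problem~\cite{howard}, in the form used by Busse~\cite{busse}, is to find the minimum $M(\mu)$ over admissible pairs of
\begin{equation}
\label{eq:F}
F_\mu=\frac{\avg{|\nabla\mathbf u|^2}\avg{|\nabla\theta|^2}
+\mu\,\avg{(\overline{w\theta}-\avg{w\theta})^2}}{\avg{w\theta}^2}.
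\end{equation}
The power integrals of stationary Rayleigh--B\'enard convection give $F_\mu=\Ra$ with $\mu=\Ra(\Nu-1)$, where $\Nu$ is the Nusselt number.
So $M$ bounds the heat transport, and a minimizer is a field of maximal transport at $\Ra=M(\mu)$.
Call a horizontal wavenumber \emph{active} if it occurs in the Fourier series of $w$ or $\theta$.
Which wavenumbers are active in a minimizer when $\mu$ is large, and how many are there?

\vspace{1em}
\noindent
\textbf{Related Work:}
Howard~\cite{howard} proved $\Nu\lesssim\Ra^{1/2}$ and found that a single wavenumber reaches only the exponent $3/8$.
Busse~\cite{busse} introduced the multi-$\alpha$ solutions, in which $N$ wavenumbers carry the heat through $N$ nested boundary layers.
His formal asymptotics give the exponent $(1-4^{-N})/2$ for each $N$.
Optimizing over $N$, he obtained wavenumbers in geometric progression, with $N$ of order $\log\Ra$; see also~\cite{busse78}.

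The background method of Doering and Constantin~\cite{dc} is dual to this problem, as shown by Kerswell~\cite{kerswell}.
Plasting and Kerswell~\cite{pk} solved the corresponding problem for shear flow numerically and observed the successive appearance of new wavenumbers.
Doering and Tobasco~\cite{dt} gave rigorous branching constructions for a closely related transport problem.
These works provide formal solutions, computations, and bounds on the optimal value.
We know of no proof that the true minimizers of \eqref{eq:F} have the predicted structure.

Structure theorems for minimizers exist in other branching problems.
Conti~\cite{conti} proved local energy bounds and asymptotic self-similarity for a model of martensite.
Bella~\cite{bella} analyzed a constrained wrinkling energy frequency by frequency through its Lagrange multiplier, as we do here.

\vspace{1em}
\noindent
\textbf{Our Contributions:}
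We prove that minimizers have Busse's cascade structure, up to absolute constants.
As $F_\mu$ is unchanged by rescaling $\mathbf u$ or $\theta$, we \emph{normalize} so that $\avg{w\theta}=1$ and $\avg{|\nabla\mathbf u|^2}=\avg{|\nabla\theta|^2}$.
Let $\cE(I)$ be the part of $\avg{|\nabla\theta|^2}$ due to wavenumbers in $I$.

\begin{theorem}
\label{thm:main}
There are absolute constants $\Lambda>1$ and $\mu_0$ such that, for $\mu\ge\mu_0$ and $\Gamma\ge1$, every normalized minimizer of \eqref{eq:F} satisfies the following.
\begin{enumerate}
\item[(a)] All active wavenumbers lie in $[\Lambda^{-1},\Lambda\mu^{1/3}]$.
\item[(b)] $\cE([K/\Lambda,\Lambda K])\asymp K$ for all $1\le K\le\mu^{1/3}$.
\item[(c)] Consecutive active wavenumbers have ratio at most $\Lambda^2$, and there are at least $\log\mu/(9\log\Lambda)$ of them.
\end{enumerate}
Moreover $M(\mu)\asymp\mu^{2/3}$, so that $\mu^{1/3}\asymp\Ra^{1/2}$.
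\end{theorem}

In particular, the number of occupied dyadic bands is of exact order $\log\Ra$.
We do not prove a matching upper bound on the number of individual wavenumbers.

The count has two steps. We show that the optimal heat flux is nearly uniform in $z$, and then that a few wavenumbers cannot produce such a flux.
Wang~\cite{wang} used this two-step scheme to count the mass points of an optimal channel input.
Here the second step needs more than the value of $F_\mu$, which can only yield $\log\log\mu$ by Theorem~\ref{thm:N}.
The additional ingredient is a bound on the dissipation in each band that is uniform over all scales.

\vspace{1em}
\noindent
\textbf{Organization:}
Section~\ref{sec:notation} reduces the problem to one dimension.
Section~\ref{sec:flat} states the uniformity of the optimal flux, and Section~\ref{sec:limit} limits the flux that given wavenumbers can carry.
Section~\ref{sec:mainproof} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} lists what remains open.
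The longer proofs are in the appendix.

\section{Preliminary and Notation}
\label{sec:notation}

The constants in $\lesssim$ and $\asymp$ are absolute.
Integrals and norms are over $(0,1)$ unless indicated, and $\|\cdot\|$ is the $L^2$ norm.
Minimizers exist by the direct method, since $H^1$ embeds compactly in $L^4$.

The available wavenumbers form the set $\cK=\{2\pi|n|/\Gamma:n\in\mathbb Z^2\setminus\{0\}\}$, which meets $[K,2K]$ for every $K\ge2\pi$.
Let $\varphi_\alpha$ be a real orthonormal basis of the mean-zero functions of the horizontal variables, with $-\Delta\varphi_\alpha=k_\alpha^2\varphi_\alpha$.
Write $w=\sum w_\alpha(z)\varphi_\alpha$ and $\theta=\sum\theta_\alpha(z)\varphi_\alpha$.
Then $w_\alpha\in H_0^2(0,1)$ and $\theta_\alpha\in H_0^1(0,1)$.
Define the quadratic forms
\begin{align*}
a_k(\eta)&=\int k^{-2}\eta''^2+2\eta'^2+k^2\eta^2,\\
b_k(\zeta)&=\int\zeta'^2+k^2\zeta^2,
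\end{align*}
and put $a_\alpha=a_{k_\alpha}(w_\alpha)$ and $b_\alpha=b_{k_\alpha}(\theta_\alpha)$.
Parseval's identity and incompressibility give
\[
\avg{|\nabla\theta|^2}=\sum b_\alpha,\qquad
\avg{|\nabla\mathbf u|^2}\ge\sum a_\alpha .
\]
Equality holds for the poloidal field $\mathbf u=\sum(k_\alpha^{-2}w_\alpha'\nabla\varphi_\alpha,\,w_\alpha\varphi_\alpha)$, so minimizers have this form.
The \emph{flux} is $f=\overline{w\theta}=\sum w_\alpha\theta_\alpha$.
This series converges uniformly, so $f$ is continuous and vanishes at the walls.
For a normalized pair we write
\[
D=\avg{|\nabla\theta|^2},\qquad V=\int(f-1)^2,\qquad F_\mu=D^2+\mu V .
\]

Let $d(z)=\min(z,1-z)$. For $j\ge1$ put
\[
\ell_j=2^{-j},\qquad J_j=\{z:\ell_j/2<d(z)\le\ell_j\}.
\]
The sets $J_j$ partition $(0,1)$, and $|J_j|=\ell_j$.
If $a=a_k(\eta)$ and $b=b_k(\zeta)$, then
\begin{equation}
\label{eq:l2}
\begin{gathered}
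k\|\eta\|,\ \|\eta'\|,\ k^{-1}\|\eta''\|\le\sqrt a,\\
k\|\zeta\|,\ \|\zeta'\|\le\sqrt b .
\end{gathered}
\end{equation}
Integrating from the nearer wall gives
\begin{equation}
\label{eq:wall}
|\zeta|\le\sqrt{db},\qquad|\eta'|\le k\sqrt{da},\qquad|\eta|\le kd^{3/2}\sqrt a .
\end{equation}

\section{Uniformity of the Optimal Flux}
\label{sec:flat}

For a normalized minimizer set $\delta=(D/\mu)^{1/2}$. This length will turn out to be the thickness of the thinnest boundary layer.

\begin{theorem}
\label{thm:flat}
For all large $\mu$, every normalized minimizer satisfies
\[
\delta\lesssim\mu^{-1/4},\qquad D\lesssim\delta^{-1},\qquad V\lesssim\delta .
\]
\end{theorem}

The reason is as follows.
Where the flux is deficient, one could add a small roll that carries the missing heat.
A roll of size $\ell$ costs dissipation of order $1/\ell$ per unit flux.
At a minimizer no such roll is profitable, so the deficiency can be substantial only within distance of order $\delta$ from the walls.
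The proof is in the appendix.

\section{Transport Limits for Few Wavenumbers}
\label{sec:limit}

A mode with small $k$ is held back by the no-slip condition, and a mode with large $k$ is expensive.
The next inequality records both effects.

\begin{lemma}
\label{lem:cover}
For any normalized admissible pair and any $j$ with $\ell_j\ge4V$,
\begin{equation}
\label{eq:cover}
\frac12\le\sum_\alpha\sqrt{a_\alpha b_\alpha}\,
\min\Big(k_\alpha\ell_j^2,\frac1{k_\alpha^2\ell_j}\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By Cauchy--Schwarz, the mean of $f$ over $J_j$ is at least $1-(V/\ell_j)^{1/2}\ge1/2$.
The mean of $|w_\alpha\theta_\alpha|$ over $J_j$ is at most $k_\alpha\ell_j^2\sqrt{a_\alpha b_\alpha}$ by \eqref{eq:wall}, and at most $\sqrt{a_\alpha b_\alpha}/(k_\alpha^2\ell_j)$ by \eqref{eq:l2}.
\end{IEEEproof}

Let $M_N(\mu)$ be the infimum of $F_\mu$ over admissible pairs with at most $N$ active wavenumbers.

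\begin{theorem}
\label{thm:N}
For all $N\ge1$, $\mu\ge64$ and $\Gamma\ge1$,
\[
M_N(\mu)\asymp\mu^{2/(3-4^{-N})}.
\]
\end{theorem}

With $\Ra=M_N(\mu)$ and $\Nu-1=\mu/\Ra$, this is Busse's law $\Nu-1\asymp\Ra^{(1-4^{-N})/2}$.
It shows that $\log_4\log\mu+O(1)$ wavenumbers are necessary and sufficient to come within a constant factor of $M(\mu)$.
Such fields give a few modes a very large amplitude.
The next theorem says that a minimizer never does so.

\begin{theorem}
\label{thm:band}
For all large $\mu$, every normalized minimizer has $a_\alpha=b_\alpha$ for all $\alpha$.
Its active wavenumbers satisfy $1\lesssim k\lesssim\delta^{-1}$, and
\begin{equation}
\label{eq:band}
\cE([K,2K])\lesssim K\qquad\text{for all }K>0 .
\end{equation}
\end{theorem}

\section{Proof of the Main Result}
\label{sec:mainproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Put $\omega(t)=\min(t,1/t)$.
By Theorem~\ref{thm:flat} there is an absolute constant $C_1$ with $4V\le C_1\delta$, and $C_1\delta\le1/2$ for large $\mu$.
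Let $\ell=\ell_j\ge C_1\delta$.
Since $a_\alpha=b_\alpha$, Lemma~\ref{lem:cover} gives
\[
\frac12\le\sum_\alpha\frac{b_\alpha}{k_\alpha}\,\omega(k_\alpha\ell).
\]
By \eqref{eq:band}, each dyadic band contributes $O(1)$ to $\sum b_\alpha/k_\alpha$.
Hence the terms with $k_\alpha\ell\notin[1/B,B]$ contribute $O(1/B)$ to the sum above.
Fix an absolute constant $B$ for which they contribute at most $1/4$. Then
\begin{equation}
\label{eq:lower}
\cE\Big(\Big[\frac1{B\ell},\frac B\ell\Big]\Big)\ge\frac1{4B\ell}.
\end{equation}

Taking the least allowed $\ell$ gives $D\gtrsim\delta^{-1}$.
With Theorem~\ref{thm:flat} we get $\mu\delta^2=D\asymp\delta^{-1}$.
Therefore $\delta\asymp\mu^{-1/3}$ and $M(\mu)=D^2+\mu V\asymp\mu^{2/3}$.
Part (a) now follows from Theorem~\ref{thm:band} for $\Lambda$ large enough.

Given $1\le K\le\mu^{1/3}$, let $\ell$ be the least $\ell_j$ that is at least $\max(C_1\delta,1/(2K))$.
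Then $\ell\asymp1/K$, so \eqref{eq:lower} gives the lower bound in (b) for $\Lambda$ large enough.
The upper bound follows from \eqref{eq:band}.

Suppose that consecutive active wavenumbers satisfy $k'>\Lambda^2k$.
By (a), $K=\sqrt{kk'}$ lies in $[1,\mu^{1/3}]$.
But $[K/\Lambda,\Lambda K]$ contains no active wavenumber, contrary to (b).
Finally, the bands in (b) with $K=\Lambda^{3i}\le\mu^{1/3}$, $i=0,1,\dots$, are disjoint, and each is occupied.
This proves (c).
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

Every optimizer of Howard's problem uses all scales between the layer depth and $\Ra^{-1/2}$, with bounded gaps and with dissipation proportional to the wavenumber.
The constants do not depend on the size of the periodic cell.
Busse's exponents for $N$ wavenumbers hold as well.

Two finer parts of Busse's prediction are not settled here.
We have not shown that each band contains only boundedly many active wavenumbers, nor that the ratio of consecutive ones approaches a constant.

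\appendix

We prove Theorems~\ref{thm:flat}, \ref{thm:band} and~\ref{thm:N}, in that order.
In the first two parts we fix a normalized minimizer and write $M=M(\mu)$.

\subsection{Proof of Theorem~\ref{thm:flat}}

Define the continuous function
\begin{equation}
\label{eq:tau}
\tau=\frac{m-f}{\delta^2},\qquad m=1+\frac M\mu .
\end{equation}
It is the Lagrange multiplier of the problem, and \eqref{eq:stab} below is the spectral constraint of~\cite{dc}.
The proof of \eqref{eq:stab} uses a rank-deficiency argument familiar from low-rank semidefinite programming~\cite{bm}.

\begin{lemma}
\label{lem:EL}
For each $\alpha$, with $k=k_\alpha$,
\begin{equation}
\label{eq:EL}
\begin{aligned}
k^{-2}w_\alpha''''-2w_\alpha''+k^2w_\alpha&=\tau\theta_\alpha,\\
-\theta_\alpha''+k^2\theta_\alpha&=\tau w_\alpha .
\end{aligned}
\end{equation}
In particular $a_\alpha=b_\alpha=\int\tau w_\alpha\theta_\alpha$.
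Moreover, for all $k\in\cK$, $\eta\in H_0^2$ and $\zeta\in H_0^1$,
\begin{equation}
\label{eq:stab}
\Big|\int\tau\eta\zeta\Big|\le\sqrt{a_k(\eta)\,b_k(\zeta)} .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Suppose the two dissipations and the flux vary at rates $\dot A$, $\dot B$ and $\dot f$.
Since $D\tau=M+\mu(1-f)$, the functional varies at the rate
\begin{multline}
\label{eq:var}
D(\dot A+\dot B)+2\mu\int(f-1)\dot f-2M\int\dot f\\
=D\Big(\dot A+\dot B-2\int\tau\dot f\Big).
\end{multline}
Varying one $w_\alpha$ or one $\theta_\alpha$ gives \eqref{eq:EL} in weak form, and hence classically.
Testing with $w_\alpha$ and $\theta_\alpha$ gives the stated identity.

Fix $k\in\cK$.
On a square cell, the real eigenspace of wavenumber $k$ has dimension at least $4$.
The linear map $\varphi\mapsto(\overline{w\varphi},\overline{\theta\varphi})$ sends it to solutions of \eqref{eq:EL} satisfying the three conditions at $z=0$.
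The system has order six, so these solutions form a space of dimension $3$.
Hence some unit eigenfunction $\varphi$ is in the kernel.

Add $s\eta\varphi$ to $w$, keeping $\mathbf u$ poloidal, and add $s\zeta\varphi$ to $\theta$.
There are no cross terms, so the dissipations and the flux change by exactly $s^2a_k(\eta)$, $s^2b_k(\zeta)$ and $s^2\eta\zeta$.
Differentiating in $s^2$ and using \eqref{eq:var} gives $2\int\tau\eta\zeta\le a_k(\eta)+b_k(\zeta)$.
Replace $(\eta,\zeta)$ by $(t\eta,\pm\zeta/t)$ and optimize over $t$.
\end{IEEEproof}

For $g\in H_0^1$ put $\gamma_j(g)=\ell_j^{-1/2}\|g'\|_{L^2(J_j)}$.

\begin{lemma}
\label{lem:dual}
There is an absolute constant $C_0$ such that, for all $g\in H_0^1$,
\[
\Big|\int\tau g\Big|\le C_0\sum_{j\ge1}\gamma_j(g).
\]
\end{lemma}

\begin{IEEEproof}
Let $\chi_j$ be the piecewise linear function of $d$ that equals $1$ at $d=\ell_j$ and vanishes for $d\le\ell_j/2$ and $d\ge2\ell_j$.
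Then $\sum\chi_j=1$ on $(0,1)$.
Choose $\eta\in C_c^\infty(0,1)$ equal to $1$ on the support of $\chi_j$, with support of measure $O(\ell_j)$ and with $|\eta^{(i)}|\lesssim\ell_j^{-i}$ for $i\le2$.
Choose $k\in\cK\cap[2\pi/\ell_j,4\pi/\ell_j]$. Then $a_k(\eta)\lesssim\ell_j^{-1}$.

Write $\gamma_i=\gamma_i(g)$ and $\gamma_0=0$.
Integrating from the wall gives $|g|\le\sum_{i\ge j-1}\ell_i\gamma_i$ on the support of $\chi_j$. Therefore
\[
b_k(\chi_jg)^{1/2}\lesssim\ell_j^{1/2}(\gamma_{j-1}+\gamma_j)
+\ell_j^{-1/2}\sum_{i\ge j-1}\ell_i\gamma_i .
\]
By \eqref{eq:stab} with $\zeta=\chi_jg$,
\[
\Big|\int\tau\chi_jg\Big|\lesssim\sum_{i\ge j-1}2^{j-i}\gamma_i .
\]
Summing over $j$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:flat}]
Test \eqref{eq:F} with $w=\theta=z^2(1-z)^2\varphi$, where $\varphi$ has wavenumber in $[2\pi,4\pi]$.
This gives $M\lesssim\mu$ for $\mu\ge1$.
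Hence $1\le m\lesssim1$ and $\delta^2=D/\mu\le\sqrt M/\mu\lesssim\mu^{-1/2}$.
In particular $\delta\le1/4$ for large $\mu$.

Summing $b_\alpha=\int\tau w_\alpha\theta_\alpha$ and using $f=m-\delta^2\tau$ gives
\[
D+\delta^2\|\tau\|^2=m\int\tau .
\]
Let $\psi$ be the function of $d$ that is $0$ for $d\le\delta$, is $1$ for $d\ge2\delta$, and is linear in between.
Lemma~\ref{lem:dual} gives $|\int\tau\psi|\lesssim\delta^{-1}$.
Also $|\int\tau(1-\psi)|\le2\sqrt\delta\,\|\tau\|$.
Absorbing the last term by Young's inequality, we obtain
\begin{equation}
\label{eq:global}
D+\delta^2\|\tau\|^2\lesssim\delta^{-1}.
\end{equation}
Finally $\int f=1$, so $V\le\int(f-m)^2=\delta^4\|\tau\|^2\lesssim\delta$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:band}}

Put $e_{\alpha j}=\int_{J_j}(\theta_\alpha'^2+k_\alpha^2\theta_\alpha^2)$.
We first show that each mode spends a fixed fraction of its dissipation at distance of order $1/k$ from the walls.

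\begin{lemma}
\label{lem:local}
There is an absolute constant $A>1$ such that, with $S(k)=\{j\ge1:A^{-1}\le k\ell_j\le A\}$,
\begin{equation}
\label{eq:local}
b_\alpha\lesssim\sum_{j\in S(k_\alpha)}e_{\alpha j}.
\end{equation}
If $b_\alpha>0$, then $1\lesssim k_\alpha\lesssim\delta^{-1}$.
\end{lemma}

\begin{IEEEproof}
Drop the index $\alpha$, and assume that $E=a_\alpha=b_\alpha$ is positive.
By \eqref{eq:l2} and \eqref{eq:wall},
\[
\|(w\theta)'\|_{L^2(J_j)}\le2k\ell_j^{3/2}E .
\]
By \eqref{eq:l2} we also have $\|w\|_\infty^2\le2\|w\|\|w'\|\le2E/k$ and $\|w'\|_\infty^2\le2kE$. So
\[
\|(w\theta)'\|_{L^2(J_j)}\le2(Ee_j/k)^{1/2}.
\]
Lemmas~\ref{lem:EL} and~\ref{lem:dual} now give
\[
E=\int\tau w\theta\le2C_0\sum_j
\min\Big\{k\ell_jE,\ \Big(\frac{Ee_j}{k\ell_j}\Big)^{1/2}\Big\}.
\]
Since $e_j\le E$, the indices outside $S(k)$ contribute at most $C_0(4A^{-1}+7A^{-1/2})E$.
Fix $A$ so that this is at most $E/2$.
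As $|S(k)|\lesssim1$, Cauchy--Schwarz gives \eqref{eq:local}.

In particular $S(k)$ is nonempty, so $k\ge2/A$.
By \eqref{eq:global},
\[
E\le\|\tau\|\,\|w\|_\infty\|\theta\|\lesssim(\delta k)^{-3/2}E,
\]
which gives $k\lesssim\delta^{-1}$.
\end{IEEEproof}

Thus only finitely many modes are nonzero. Define
\[
\Theta=\sum_\alpha\theta_\alpha^2,\qquad
x_j=\ell_j\sum_\alpha e_{\alpha j},\qquad
y_j=\frac1{\ell_j}\int_{J_j}\Theta .
\]
Our goal is to show that the scaled local dissipations $x_j$ are bounded.

\begin{lemma}
\label{lem:xy}
For all $j\ge1$ and $1\le p\le q$,
\begin{align}
y_j&\lesssim\sum_{i\ge1}2^{-|i-j|}x_i,\label{eq:yx}\\
\sum_{i=p}^{q-2}x_i&\lesssim q-p+1+y_q.\label{eq:xy}
\end{align}
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:l2} and \eqref{eq:wall}, the mean of $\theta_\alpha^2$ over $J_j$ is at most $(b_\alpha/k_\alpha)\,\omega(k_\alpha\ell_j)$.
For $i\in S(k_\alpha)$ we have $1/k_\alpha\lesssim\ell_i$ and $\omega(k_\alpha\ell_j)\lesssim2^{-|i-j|}$.
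Inserting \eqref{eq:local} and summing over $\alpha$ gives \eqref{eq:yx}.

For \eqref{eq:xy}, let $\psi(z)=\Psi(d(z))$, where $\Psi(0)=0$ and $\Psi'$ is defined as follows.
It is $0$ on $[0,\ell_q/2]$, rises linearly to $1$ on $[\ell_q/2,\ell_q]$, equals $1$ on $[\ell_q,\ell_p]$, and is $0$ beyond $\ell_p$.
Then $\psi\ge0$, and as measures
\[
\psi''\le(2/\ell_q)\mathbf 1_{J_q},
\]
because all corners of $\psi$ are concave.
Test the second equation of \eqref{eq:EL} with $\psi\theta_\alpha$ and sum over $\alpha$:
\begin{align*}
\sum_\alpha\int\psi(\theta_\alpha'^2+k_\alpha^2\theta_\alpha^2)
&=\int\tau\psi f+\frac12\int\Theta\,d\psi'\\
&\le m\int\tau\psi+y_q .
\end{align*}
Here we used $f=m-\delta^2\tau$ and discarded the term $-\delta^2\int\psi\tau^2$.

We have $\gamma_i(\psi)\le1$ for $p\le i\le q$, and $\gamma_i(\psi)=0$ otherwise.
So Lemma~\ref{lem:dual} gives $m\int\tau\psi\lesssim q-p+1$.
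On $J_i$ with $p\le i\le q-2$ we have $\psi\ge d-\ell_q\ge\ell_i/4$.
The left side is therefore at least $\frac14\sum_{i=p}^{q-2}x_i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:band}]
By Lemmas~\ref{lem:EL} and~\ref{lem:local}, only \eqref{eq:band} remains.
Let $X=\sup_jx_j$, which is at most $D$ and hence finite, and put $x_j=0$ for $j\le0$.
By \eqref{eq:yx}, $y_q\lesssim X$ for all $q$.
So \eqref{eq:xy} shows that any $n$ consecutive terms $x_i$ have sum $O(n+X)$.
Applying \eqref{eq:yx} once more, any $n$ consecutive terms $y_q$ also have sum $O(n+X)$.

Given $p\ge1$, we can thus choose $q\in[p+2,p+n+1]$ with $y_q\lesssim1+X/n$.
Then \eqref{eq:xy} gives
\[
x_p\le C(n+X/n)
\]
with $C$ absolute.
Take $n=\lceil2C\rceil$ and the supremum over $p$. This yields $X\le Cn+X/2$, so $X\lesssim1$.

Finally, if $K\le k\le2K$ and $j\in S(k)$, then $\ell_j\asymp1/K$.
There are $O(1)$ such indices $j$, and \eqref{eq:local} gives
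\[
\cE([K,2K])\lesssim\sum_{j:\,\ell_j\asymp1/K}\frac{x_j}{\ell_j}\lesssim K .
\]
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:N}}

Put $\beta=4^{-N}$.

\begin{IEEEproof}[Lower bound]
Take a normalized pair with at most $N$ active wavenumbers.
If $V>1/8$, then $F_\mu>\mu/8$, which suffices.
So assume $V\le1/8$, and note that $V>0$ because $f$ is continuous and $f(0)=0$.

Say that $k$ \emph{serves} the height $\ell$ if
\[
k\ell^2\ge\frac1{2D}\qquad\text{and}\qquad k^2\ell\le2D .
\]
Since $\sum\sqrt{a_\alpha b_\alpha}\le D$, Lemma~\ref{lem:cover} shows that every dyadic height in $[4V,1/2]$ is served by an active wavenumber.
If one $k$ serves both $\ell$ and $\ell'$, then $\ell'\le8D^3\ell^4$.

Let $h_0\le8V$ be the least dyadic height in $[4V,1/2]$.
Given $h_{n-1}\le1/2$, choose an active wavenumber serving it.
Let $h_n$ be twice the largest dyadic height $\ell_j$ served by that wavenumber.
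The chosen wavenumbers are distinct, so $h_n=1$ for some $n\le N$.
The numbers $H_n=4Dh_n$ satisfy $H_{n-1}\le H_n\le H_{n-1}^4$, and in particular $H_0\ge1$.
Thus $D\le(32DV)^{4^N}$, that is, $V\ge D^{\beta-1}/32$. Hence
\[
F_\mu\ge D^2+\frac{\mu D^{\beta-1}}{32}\ge\frac{\mu^{2/(3-\beta)}}{32},
\]
according as $D$ is larger or smaller than $\mu^{1/(3-\beta)}$.
\end{IEEEproof}

\begin{IEEEproof}[Upper bound]
We use nested layers, following Busse~\cite{busse}.
Suppose first that $4^N\le\mu^{1/3}$.
Define $R\ge1$ and the heights $z_0,\dots,z_N$ by
\begin{gather*}
4^NR^{4^N-1/3}=\mu^{1/3},\qquad z_0=R^{2/3}\mu^{-1/3},\\
z_n=4^nR^{4^n-1}z_0 .
\end{gather*}
Then $z_N=1$ and $z_n/z_{n-1}=4R^{3\cdot4^{n-1}}\ge4$.
Let $t=z(1-z)$, so that $t\asymp d$ and $t\le1/4$.
Fix a smooth nondecreasing function $h$ that is $0$ exactly on $(-\infty,1/2]$ and is $1$ on $[1,\infty)$.

For $1\le n\le N$, abbreviate $r=z_{n-1}$ and $s=z_n$, and put
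\[
\kappa=(r^2s)^{-1/3}\ge1,\qquad y=(r/\kappa)^{1/2}\in[r,s].
\]
Choose $k_n\in\cK\cap[2\pi\kappa,4\pi\kappa]$.
These wavenumbers are distinct, since $\kappa$ decreases by a factor of at least $4$ at each step.
Define
\begin{align*}
w_n&=h(2t/r)\,\big(1-h(t/(2s))\big)\,\frac t{t+y},\\
\theta_n&=\big(h(t/r)-h(t/s)\big)\,\frac{t+y}t .
\end{align*}
Both are supported in $\{r/4\le t\le2s\}$.
There they satisfy
\begin{gather*}
|w_n|\le1,\qquad|w_n''|\lesssim\frac1{yt},\\
|\theta_n|\lesssim1+\frac yt,\qquad|\theta_n'|\lesssim\frac1t+\frac y{t^2}.
\end{gather*}
Integrating these bounds, and using $\|w_n'\|^2\le\|w_n\|\|w_n''\|$ and $\kappa s\ge1$, gives
\begin{align*}
a_{k_n}(w_n)+b_{k_n}(\theta_n)&\lesssim\frac1{\kappa r^2}+\kappa^2s\\
&=2\Big(\frac s{r^4}\Big)^{1/3}\lesssim\frac{4^{-n}R}{z_0}.
\end{align*}
So the poloidal pair built from these $N$ modes has both dissipations $O(R/z_0)$.

The cutoffs in $w_n$ equal $1$ on the support of $\theta_n$.
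The flux therefore telescopes to $f=h(t/z_0)$.
Since $z_0\le1/4$, we have $\int f\gtrsim1$ and $\int(f-\int f)^2\lesssim z_0$. Consequently
\[
F_\mu\lesssim\frac{R^2}{z_0^2}+\mu z_0=2(R\mu)^{2/3}\le2\mu^{2/(3-\beta)},
\]
where the last step uses $R\le\mu^{1/(3\cdot4^N-1)}$.

If $4^N>\mu^{1/3}$, apply this construction with the largest $N'\ge1$ such that $4^{N'}\le\mu^{1/3}$.
Then $4^{-N'}<4\mu^{-1/3}$, so
\[
M_N(\mu)\lesssim\mu^{2/(3-4^{-N'})}\lesssim\mu^{2/3}\le\mu^{2/(3-\beta)} .
\]
\end{IEEEproof}

\end{document}
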